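\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\renewcommand{\theprop}{P\arabic{prop}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rank}{rank}
\newcommand{\err}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf A Minimax Theory of Gaussian Process Likelihood Approximation for High-Dimensional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian process (GP) models for large datasets are often fitted by conditioning each observation on a subset of the others, as in Vecchia approximations, predictive processes and residual tree GPs. Existing guarantees for these methods fix the input dimension. This paper studies their accuracy when the dimension $d$ grows with the sample size $n$. For a Mat\'ern covariance with smoothness $\nu$ and a nugget, we prove that $n^\theta$ greedily selected conditioning points give a Kullback--Leibler error of at most $(\nu/2)\log(1/\theta)+o(1)$ per observation. The bound holds for every design, every ordering and all ranges whenever $d=n^{o(1)}$, and it improves to $o(1)$ when $d=o(\log n)$. When $d/\log n\to\infty$, we find the exact minimax error for every sufficiently small nugget. Greedy selection attains it, and it tends to $(\nu/2)\log(1/\theta)$ as the nugget decreases. In the same regime, axis-aligned residual trees are in the worst case no more accurate than treating the data as independent, even with $n^{0.99}$ knots per path and Bayesian averaging over trees. The main tool is a sharp threshold theorem for the spectrum of Gaussian kernel matrices at arbitrary sites.
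\end{abstract}

\section{Introduction}

Computer experiments and machine learning routinely produce datasets in which both the number of observations $n$ and the number of inputs $d$ are large. Gaussian processes (GPs) are a standard model for such data because they provide predictions together with their uncertainty \citep{Stein1999}. The exact likelihood involves a dense $n\times n$ matrix, so in practice it is approximated.

A large family of approximations conditions each observation on at most $m$ others. It includes Vecchia approximations \citep{Vecchia1988,Stein2004,Datta2016}. When the knots are observations, it also includes predictive processes \citep{Banerjee2008,Finley2009} and multi-resolution approximations \citep{Katzfuss2017}. These methods were designed for two or three dimensions. \citet{Ma2026} recently introduced the residual tree GP (ResTGP) for large $n$ and large $d$. In their experiments all methods approximate the Mat\'ern log-likelihood well for $d\le5$, but the errors rise to between 5\% and 25\% for $d=10$ and $20$. \citet{Gyger2025} report that nearest neighbors lose accuracy as $d$ grows and are overtaken by global knots. Three questions follow. Is the loss unavoidable? How large can it become? How should the conditioning sets be chosen?

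Past theory falls into two groups. The first fixes $d$ and relies on the screening effect, by which nearby observations make distant ones nearly irrelevant \citep{Stein2002,Stein2011}. For Green's functions of elliptic operators at regularly spread sites, \citet{Schafer2021} and \citet{Kang2024} show that $m$ of order $\log^d n$ makes the Kullback--Leibler (KL) error vanish. This number exceeds $n$ once $d>\log n/\log\log n$. Lower bounds for low-rank approximations in low dimension are given by \citet{Stein2014}. The second group studies kernel matrices at random sites when $n$ is polynomial in $d$ \citep{ElKaroui2010,Ghorbani2021}. There the matrix splits into a low-degree polynomial part and a multiple of the identity. This describes special designs and gives no guarantee for a general one.

A different line of work replaces nearest neighbors by greedy reduction of the kriging variance \citep{Gramacy2015,Huan2023}. It performs well empirically, but \citet{Kaminetz2026} note that rules of this type have no a priori guarantees unless the off-diagonal entries decay quickly. Selecting knots by a KL criterion is also left open by \citet{Ma2026}.

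This paper answers the three questions for Mat\'ern covariances with a nugget, with $m=n^\theta$ and $d=n^{o(1)}$. The worst-case KL error per observation vanishes when $d=o(\log n)$ and is bounded away from zero when $d/\log n\to\infty$. However, the loss saturates: for every design, greedy selection keeps it below $(\nu/2)\log(1/\theta)+o(1)$. For small nuggets we find the exact minimax error and show that greedy selection attains it. Residual trees behave differently. On uniform designs splitting gains nothing to first order, and on certain clustered designs every axis-aligned tree is as inaccurate as the independence model. To our knowledge, these are the first matching upper and lower bounds for such approximations in growing dimension.

The core of the argument is the upper bound, where nothing is known about the geometry of the sites. We write the Mat\'ern covariance as a mixture of Gaussian kernels $\exp(-t|x-x'|^2)$. We show that almost every site has its own sharp threshold in $t$. Below the threshold the Gaussian kernel matrix has low rank, and above it the matrix has small norm, in both cases up to a negligible trace. Concavity of the von Neumann entropy in $t$ then controls the norm at a fraction $1-\theta$ of the threshold. This yields a design-dependent taper that shrinks the $\ell_1$ norm of kriging weights to $o(\sqrt m)$, which is enough for greedy selection to succeed. A determinant inequality gives the cost of the taper with the sharp constant.

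Section~\ref{sec:framework} defines the model and the approximations. Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} discusses their limits. All proofs are in the Supplementary Material.

\section{A Conditioning Framework for Likelihood Approximation}\label{sec:framework}

\subsection{Overview of the model}

A design is an ordered list of sites $x_1,\ldots,x_n\in\mathbb R^d$, with repeats allowed. We observe $y_i=f(x_i)+\epsilon_i$, where the $\epsilon_i$ are independent $N(0,v)$ errors and $f$ is a centered GP with unit variance. Its correlation is the input-scaled Mat\'ern function of $h^2=\sum_l(x_l-x_l')^2/\ell_l^2$,
\begin{equation}\label{eq:matern}
\frac{2^{1-\nu}}{\Gamma(\nu)}h^\nu\mathcal K_\nu(h)=\int_0^\infty e^{-th^2}\pi_\nu(t)\,\dd t,
\qquad
\pi_\nu(t)=\frac{t^{-1-\nu}e^{-1/(4t)}}{4^\nu\Gamma(\nu)} .
\end{equation}
Put $\Pi(b)=\int_b^\infty\pi_\nu(t)\,\dd t$. Since $t^{1+\nu}\pi_\nu(t)$ is increasing,
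\begin{equation}\label{eq:tail}
(b/b')^\nu\le \Pi(b')/\Pi(b)\le1,\qquad 0<b\le b'.
\end{equation}
Let $\Sigma$ and $p$ be the covariance matrix and the density of $y=(y_1,\ldots,y_n)^\top$. The error of an approximating density $q$ is its expected loss in log-likelihood per observation,
\[
\err(q)=n^{-1}\,\mathrm{KL}(p\,\|\,q).
\]

\subsection{Conditioning approximations}

\begin{definition}[Conditioning approximation]
The class $\mathcal V_m$ consists of all densities $q(y)=\prod_iq_i(y_i\mid y_{S_i})$ such that $|S_i|\le m$ and, in some ordering, the elements of $S_i$ precede $i$. The ordering, the sets $S_i$ and the conditional densities $q_i$ may depend on the design and on the covariance parameters.
\end{definition}

The exact conditionals are the best choice of $q_i$. Hence
\begin{equation}\label{eq:KL}
2n\,\err(q)\ge\sum_{i=1}^n\log\var(y_i\mid y_{S_i})-\log\det\Sigma,
\end{equation}
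with equality when $q_i=p(y_i\mid y_{S_i})$ for all $i$.

\begin{definition}[Residual tree approximation]
Let $\calT$ be a binary tree of axis-aligned splits. Each node has an ordered set of knots, chosen among the sites in its region that are not knots of its ancestors. A knot is conditioned on the knots of the ancestors and on the earlier knots of its own node. Every other site is conditioned on all knots on the path to its leaf. The product of these exact conditionals is $q_\calT$. We write $\mathbb T_m$ for the trees with at most $m$ knots on each root-to-leaf path.
\end{definition}

\begin{remark}
Given the tree, $q_\calT$ is the likelihood of the \texttt{ResTGP-PP} model of \citet{Ma2026} with knots taken from the observations. Their \texttt{ResTGP-Full} model is the case in which every site left in a leaf is a knot. If $\calT\in\mathbb T_m$, then $q_\calT\in\mathcal V_m$.
\end{remark}

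\subsection{Greedy selection}

\begin{definition}[Greedy approximation]
For each $i$, start from $S_i=\varnothing$ and repeatedly add an index $j<i$, $j\notin S_i$, that minimizes $\var(y_i\mid y_{S_i\cup\{j\}})$. Stop when $|S_i|=\min(m,i-1)$. The product of the resulting exact conditionals is $\hat q_m$.
\end{definition}

This is the rule of \citet{Gramacy2015}, applied to the likelihood as in \citet{Huan2023}.

\section{Theoretical Results}\label{sec:theory}

\subsection{Assumptions}

The dimension, the design and the ranges may depend on $n$, and limits are taken as $n\to\infty$.

\begin{assumption}\label{ass:model}
The smoothness $\nu>0$, the nugget $v>0$ and $\theta\in(0,1)$ are fixed, and $m=\lfloor n^\theta\rfloor$.
\end{assumption}

\begin{assumption}\label{ass:upper}
$\log d=o(\log n)$.
\end{assumption}

\begin{assumption}\label{ass:lower}
$d/\log n\to\infty$.
\end{assumption}

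Assumption~\ref{ass:lower} is needed only for the lower bounds.

\subsection{Screening at arbitrary sites}

\begin{theorem}[Screening in growing dimension]\label{thm:upper}
Under Assumptions~\ref{ass:model}--\ref{ass:upper}, uniformly over all designs in $\mathbb R^d$, all orderings and all ranges,
\[
\err(\hat q_m)\le\frac\nu2\log\frac{1}{\max\{\theta,\;1-m^{-2/d}\}}+o(1).
\]
In particular, $\err(\hat q_m)\le(\nu/2)\log(1/\theta)+o(1)$, and $\err(\hat q_m)\to0$ if $d=o(\log n)$.
\end{theorem}

\begin{remark}
By \eqref{eq:KL}, the kriging variances from $n^\theta$ selected observations exceed those from all preceding observations by a factor of at most $\theta^{-\nu}+o(1)$ in geometric mean. For any $\varepsilon>0$, the choice $\theta=e^{-2\varepsilon/\nu}$ gives error at most $\varepsilon+o(1)$ with an inverse Cholesky factor that has $O(n^{1+\theta})$ nonzero entries. The exponent does not depend on $d$. Since the design is arbitrary, the theorem also covers nonstationary models obtained by warping the inputs.
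\end{remark}

\subsection{Minimax error}

We first compute the best possible error on a uniform design. Put
\[
k_n=\frac{\log n}{\log(d/\log n)} .
\]
Under Assumptions~\ref{ass:upper}--\ref{ass:lower}, $k_n\to\infty$ and $k_n=o(\log n)$. To first order, $k_n$ is the degree at which the space of polynomials in $d$ variables reaches dimension $n$.

\begin{theorem}[Uniform designs]\label{thm:uniform}
Let Assumptions~\ref{ass:model}--\ref{ass:lower} hold, with $v=0$ also allowed. Let the sites be independent and uniform on $[0,1]^d$, with a common range $\ell\le n^{o(1)}$. Put $b_n=6\ell^2k_n/d$. Then
\[
\inf_{q\in\mathcal V_m}\err(q)=\frac12\log\frac{v+\Pi(\theta b_n)}{v+\Pi(b_n)}+o_P(1).
\]
This value is attained up to $o_P(1)$ by a tree with no splits and $m$ knots at the root. If $v=0$ and $\ell^2\ge d$, it converges to $(\nu/2)\log(1/\theta)$.
\end{theorem}

Define the minimax error and the worst-case error of greedy selection by
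\[
\mathcal R_n=\sup\inf_{q\in\mathcal V_m}\err(q),\qquad \hat{\mathcal R}_n=\sup\err(\hat q_m),
\]
where both suprema are over designs in $[0,1]^d$ and over ranges. Let
\[
\Psi_v(\theta)=\frac12\sup_{b>0}\log\frac{v+\Pi(\theta b)}{v+\Pi(b)} .
\]
This quantity is positive. By \eqref{eq:tail} it is continuous in $\theta$. It increases to $(\nu/2)\log(1/\theta)$ as $v\downarrow0$, because $\Pi(\theta b)/\Pi(b)\to\theta^{-\nu}$ as $b\to\infty$.

\begin{theorem}[Minimax error]\label{thm:minimax}
Under Assumptions~\ref{ass:model}--\ref{ass:lower},
\[
\Psi_v(\theta)-o(1)\le\mathcal R_n\le\hat{\mathcal R}_n\le\frac\nu2\log\frac1\theta+o(1).
\]
Moreover, there is $v_0=v_0(\nu,\theta)>0$ such that, for $0<v\le v_0$,
\[
\lim_{n\to\infty}\mathcal R_n=\lim_{n\to\infty}\hat{\mathcal R}_n=\Psi_v(\theta).
\]
\end{theorem}

\begin{remark}
Theorems~\ref{thm:upper} and~\ref{thm:minimax} locate a transition at $d$ of order $\log n$. Above it, no ordering and no choice of $n^\theta$ conditioning points makes the worst-case error vanish.
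\end{remark}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:upper} depends on both the covariance family and the bound on $d$. For the squared exponential covariance, $\mathcal R_n\to\frac12\log(1+1/v)$ for every $\theta<1$ under Assumptions~\ref{ass:model}--\ref{ass:lower}. For the Mat\'ern covariance with $d=\lfloor n^\alpha\rfloor$ and any $\alpha>0$, the bound $(\nu/2)\log(1/\theta)$ fails when $\theta$ is close to one. Both facts are proved in Section~\ref{supp:sharp}.
\end{remark}

\subsection{Residual trees}

Since $\Sigma\succeq vI$, every product of exact conditionals has error at most $\frac12\log(1+1/v)$. This includes the model that treats the observations as independent. Trees do not improve on it in the worst case.

\begin{theorem}[Worst-case error of trees]\label{thm:tree}
Under Assumptions~\ref{ass:model}--\ref{ass:lower}, with the supremum taken over designs in $[0,1]^d$ and over ranges,
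\[
\sup\inf_{\calT\in\mathbb T_m}\err(q_\calT)\longrightarrow\frac12\log\Big(1+\frac1v\Big).
\]
\end{theorem}

ResTGP learns the tree from the responses. Its marginal likelihood is a mixture $\bar q=\sum_\calT\Pr(\calT)q_\calT$, which need not belong to $\mathcal V_m$. The last result covers such mixtures.

\begin{assumption}\label{ass:prior}
The tree prior is supported on trees in $\mathbb T_m$ of depth at most $D$, with at most $M$ candidate cuts per coordinate at each node and at least $r$ knots at each internal node. The knots of a node are determined by the design, the path to the node and whether it is a leaf. The quantity $L=(D+1)\log(4dM)+\log n$ satisfies $L=o(r)$ and $L\le n^{o(1)}$.
\end{assumption}

For example, the conditions on $L$ hold when $D=O(\log n)$, $M\le n$ and $r\ge\log^3n$.

\begin{theorem}[Averaging over trees]\label{thm:bayes}
The lower bounds in Theorems~\ref{thm:uniform} and~\ref{thm:tree} also hold for $\err(\bar q)$, uniformly over the priors in Assumption~\ref{ass:prior}.
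\end{theorem}

\begin{remark}
The designs behind Theorem~\ref{thm:tree} consist of small clusters of highly correlated sites. Each split separates a small fraction of the clusters, and the splits needed to use more than a negligible fraction of the sites as knots separate almost all of them. Greedy selection escapes this because it chooses a separate conditioning set for each observation.
\end{remark}

\section{Concluding Remarks}\label{sec:discussion}

For Mat\'ern processes, conditioning approximations lose accuracy once $d$ is much larger than $\log n$. The loss is governed by the ratio $\log m/\log n$ and does not grow further while $d=n^{o(1)}$. Greedy selection is asymptotically minimax for small nuggets. Global knots are enough on uniform designs, which agrees with the experiments of \citet{Gyger2025}.

The results have several limits. They are asymptotic, and the $o(1)$ terms are not quantified. They concern accuracy and not the cost of finding the conditioning sets, which is more than quadratic in $n$ for a direct greedy search. The lower bounds do not cover approximations with latent variables or the white-noise leaf model of \citet{Ma2026}, which targets nonstationary data. The exact minimax error remains open for large nuggets and for $d$ proportional to $\log n$. It would also be of interest to extend Theorem~\ref{thm:upper} to $v=0$.

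\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}{\Large\bf Supplementary Material}\end{center}

Section~\ref{supp:spectral} develops the spectral theory of Gaussian kernel matrices. Section~\ref{supp:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{supp:lower} proves the remaining results.

We write $Z[A,B]$ for a submatrix, $Z[A]=Z[A,A]$, and $\circ$ for the entrywise product. The operator and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_*$. We use the Schur product theorem and the following standard facts.
\begin{itemize}
\item Gaussian conditional covariances are monotone in the joint covariance matrix.
\item If $Z,Z'\succeq vI$, then $|\log\det Z-\log\det Z'|\le\|Z-Z'\|_*/v$.
\item If $Z\succeq vI$ and $E\succeq0$, then $\log\det(Z+E)\le\log\det Z+\log\det(I+E/v)$.
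\end{itemize}

\section{Spectral Properties of Gaussian Kernel Matrices}\label{supp:spectral}

In this section the sites are distinct. Let $G_t=[\exp(-t|x_i-x_j|^2)]_{i,j}$ and $G_\infty=I$. Then $G_t$ is positive definite for $t>0$, and $G_t\circ G_s=G_{t+s}$.

\subsection{Basic inequalities}

Fix a set $A$ of $N$ sites and restrict all matrices to $A$. Write $G_t=\sum_j\lambda_jz_jz_j^\top$ with orthonormal $z_j$. Let $X_l$ be the diagonal matrix of the $l$th coordinates of the sites, and put
\[
\omega_{jk}=2t\sum_{l=1}^d(z_j^\top X_lz_k)^2,\qquad
\mu_i=\sum_j\lambda_jz_j(i)^2\,\delta_{\lambda_j}.
\]
Each $\mu_i$ is a probability measure. It describes how the variance at site $i$ is spread over the spectrum.

\begin{prop}\label{prop:basic}
Let $\Phi$ be continuously differentiable on $(0,\infty)$, and let $F$ be any real function. Then
\begin{align}
-t\frac{\dd}{\dd t}\tr\Phi(G_t)&=\frac12\sum_{j,k}\omega_{jk}(\lambda_j-\lambda_k)\{\Phi'(\lambda_j)-\Phi'(\lambda_k)\},\label{eq:flow}\\
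\sum_{j,k}\omega_{jk}(\lambda_j-\lambda_k)\Big(\frac{\lambda_j}{\lambda_k}-\frac{\lambda_k}{\lambda_j}\Big)&\le2dN,\label{eq:jump}\\
\sum_{i\in A}\var_{\mu_i}(F)&\le\frac12\sum_{j,k}\omega_{jk}(\lambda_j+\lambda_k)\{F(\lambda_j)-F(\lambda_k)\}^2.\label{eq:poincare}
\end{align}
\end{prop}

\begin{proof}
With $[X,Z]=XZ-ZX$, we have $\dot G_t=-\sum_l[X_l,[X_l,G_t]]$. Expanding $\tr\{\Phi'(G_t)\dot G_t\}$ in the basis $(z_j)$ gives \eqref{eq:flow}.

For \eqref{eq:jump} we use the coherent states of the harmonic oscillator. In $\ell^2(\mathbb N_0^d)$, let
\[
\phi_i(\alpha)=e^{-t|x_i|^2}\prod_l\frac{(\sqrt{2t}\,x_{il})^{\alpha_l}}{\sqrt{\alpha_l!}},\qquad
(a_l\phi)(\alpha)=\sqrt{\alpha_l+1}\;\phi(\alpha+e_l).
\]
The $\phi_i$ have Gram matrix $G_t$, and $a_l\phi_i=\sqrt{2t}\,x_{il}\phi_i$. On their span, $\|a_l^*\phi\|^2=\|a_l\phi\|^2+\|\phi\|^2$. The vectors $\zeta_j=\lambda_j^{-1/2}\sum_iz_j(i)\phi_i$ form an orthonormal basis of this span, and
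\[
a_l\zeta_k=\sqrt{2t}\sum_j(\lambda_j/\lambda_k)^{1/2}(z_j^\top X_lz_k)\,\zeta_j .
\]
Bessel's inequality gives $\sum_k\langle\zeta_j,a_l\zeta_k\rangle^2\le\|a_l^*\zeta_j\|^2=1+\|a_l\zeta_j\|^2$. Summing over $l$ yields $\sum_k\omega_{jk}(\lambda_j/\lambda_k-\lambda_k/\lambda_j)\le d$. Multiply by $\lambda_j$, sum over $j$ and symmetrize to obtain \eqref{eq:jump}.

For \eqref{eq:poincare}, fix $i$ and put $\xi_{jk}=2t\langle x_j-x_i,x_k-x_i\rangle$. Then $G_t(j,k)=G_t(i,j)G_t(i,k)e^{\xi_{jk}}$. The function $\xi e^\xi-e^\xi+1$ has nonnegative Taylor coefficients, so for every vector $c$,
\[
c^\top G_tc-(G_tc)_i^2\le\sum_{j,k}c_jc_k\,\xi_{jk}\,G_t(j,k).
\]
Take $c=F(G_t)e_i$. The left side is $\var_{\mu_i}(F)$. Since $(X_l-x_{il}I)c=[X_l,F(G_t)]e_i$, the right sides sum over $i$ to
\[
2t\sum_l\tr\big([X_l,F(G_t)]^\top G_t\,[X_l,F(G_t)]\big)=\sum_{j,k}\omega_{jk}\lambda_j\{F(\lambda_j)-F(\lambda_k)\}^2 .
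\]
Symmetrizing completes the proof.
\end{proof}

For $\rho\succeq0$ of unit trace, let $H(\rho)=-\tr(\rho\log\rho)$ be its von Neumann entropy; see \citet{Bach2023} for its use with kernels. Put $H_A(t)=H(G_t[A]/N)$.

\begin{prop}\label{prop:entropy}
For $0<s<t$,
\[
H_A(s)\ge\frac st\,H_A(t),\qquad H_A(t)-H_A(s)\le\frac d2\log\frac ts .
\]
\end{prop}

\begin{proof}
Fix $\delta>0$ and choose unit vectors $\phi_i\in\mathbb R^N$ with Gram matrix $G_\delta$. The matrix $\rho_k=N^{-1}\sum_i(\phi_i\phi_i^\top)^{\otimes k}$ has the same nonzero eigenvalues as $G_{k\delta}/N$, and tracing out any one factor gives $\rho_{k-1}$. Strong subadditivity \citep{Lieb1973} states that a state on a threefold tensor product and its partial traces satisfy
\[
H(\rho_{123})+H(\rho_2)\le H(\rho_{12})+H(\rho_{23}).
\]
Apply it to the state on $k+1$ factors, with $k-1$ factors in the middle. This shows that $k\mapsto H_A(k\delta)$ is concave. As $H_A(0)=0$, the first inequality follows for rational $s/t$, and in general by continuity.

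For the second inequality, take $\Phi(\lambda)=\lambda\log\lambda$ in \eqref{eq:flow}. Since $\log x\le(x-1/x)/2$ for $x\ge1$, \eqref{eq:jump} gives $tH_A'(t)\le d/2$.
\end{proof}

\subsection{A sharp threshold}

From here to the end of Section~\ref{supp:upper}, Assumptions~\ref{ass:model}--\ref{ass:upper} hold and we follow a sequence of designs. Sets and scales may depend on $n$. Put
\[
\Lambda=\sqrt{\log n\cdot\log(2d)},\qquad \kappa_n=\min\{1-\theta,\;m^{-2/d}\}.
\]
Then $\Lambda/\log(2d)\to\infty$ and $\Lambda=o(\log n)$.

Suppose that $G_t[A]=R+E$ with $R,E\succeq0$ and $\tr E=o(n)$. We call $A$ \emph{$N_0$-coarse at $t$} if this holds with $\rank R\le N_0$, and \emph{$\lambda$-fine at $t$} if it holds with $\|R\|\le\lambda$. Both properties pass to subsets. A set that is $\lambda$-fine at $t$ is $\lambda$-fine at every $u\ge t$, as is seen by multiplying entrywise by $G_{u-t}$.

The next proposition shows that every set splits into a coarse part and a fine part.

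\begin{prop}\label{prop:split}
Fix $\eta>0$. For any sequences of sets $A$ and numbers $a>0$ and $\lambda_0\ge1$, there are $t\in[a,(1+\eta)a]$, a partition $A=A'\cup B$ and a decomposition $G_t[A]=G'+G''$ with $G',G''\succeq0$ such that
\[
\rank G'\le n/\lambda_0,\qquad\|G''\|\le\lambda_0e^\Lambda,\qquad\tr G'[B]+\tr G''[A']=o(n).
\]
Thus $A'$ is $(n/\lambda_0)$-coarse and $B$ is $\lambda_0e^\Lambda$-fine at $t$. Moreover, $\sup_{u\ge t}\|G_u[A',B]\|_*=o(n)$.
\end{prop}

\begin{proof}
Let $F(\lambda)$ be $\Lambda^{-1}\log(\lambda/\lambda_0)$ truncated to $[0,1]$, and let $\Phi(\lambda)=\int_0^\lambda F$. Then $0\le\tr\Phi(G_t[A])\le n$. Write $F_j=F(\lambda_j)$, $\Delta=|\log(\lambda_j/\lambda_k)|$ and $\varrho=2d\Lambda$. We split the sum in \eqref{eq:poincare} according to the size of $\Delta$.

If $\Delta\le\log\varrho$, then $|F_j-F_k|\le\Delta/\Lambda$ and $\coth(\Delta/2)\le1+2/\Delta$ give
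\[
(\lambda_j+\lambda_k)(F_j-F_k)^2\le\frac{2+\log\varrho}{\Lambda}(\lambda_j-\lambda_k)(F_j-F_k).
\]
If $\Delta>\log\varrho$, then
\[
(\lambda_j+\lambda_k)(F_j-F_k)^2\le\lambda_j+\lambda_k\le\frac4\varrho(\lambda_j-\lambda_k)\Big(\frac{\lambda_j}{\lambda_k}-\frac{\lambda_k}{\lambda_j}\Big).
\]
All terms in \eqref{eq:flow} and \eqref{eq:jump} are nonnegative, so
\[
\sum_{i\in A}\var_{\mu_i}(F)\le\frac{2+\log\varrho}{\Lambda}\Big\{-t\frac{\dd}{\dd t}\tr\Phi(G_t[A])\Big\}+\frac{2n}\Lambda .
\]
The term in braces has integral at most $n$ against $\dd t/t$. Hence it is at most $n/\log(1+\eta)$ at some $t\in[a,(1+\eta)a]$. At this $t$, $\sum_i\var_{\mu_i}(F)=o(n)$.

Put $p_i(\xi)=\mu_i(F>\xi)$. The integral $\int_0^1p_i(1-p_i)\,\dd\xi$ is half the mean absolute difference of two independent copies of $F$, so it is at most $\var_{\mu_i}(F)^{1/2}$. By the Cauchy--Schwarz inequality, some $\xi\in(0,1)$ has $\sum_ip_i(1-p_i)=o(n)$. Let $G'$ be the spectral part of $G_t[A]$ with eigenvalues above $\lambda_0e^{\xi\Lambda}$, and let $G''$ be the rest. Then $G'_{ii}=p_i$ and $G''_{ii}=1-p_i$. The three bounds hold with $A'=\{i:p_i>1/2\}$.

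Finally, $\|Z[A',B]\|_*^2\le\tr Z[A']\,\tr Z[B]$ for every $Z\succeq0$. Apply this to $G'\circ G_{u-t}[A]$ and $G''\circ G_{u-t}[A]$, whose sum is $G_u[A]$.
\end{proof}

\begin{prop}\label{prop:transfer}
\begin{itemize}
\item[(i)] Fix $\kappa\in(\limsup\kappa_n,1)$. If $B$ is $e^{2\Lambda}$-fine at $t$, then $B$ is $me^{-\Lambda}$-fine at every $s\ge\kappa t$.
\item[(ii)] Fix $a>0$. Let $A$ be $ne^{-\Lambda}$-coarse at $b=O(1)$, and let $\chi$ be a measure on $[a,b]$ of mass $O(1)$. Then $\log\det\{I+\int G_u[A]\,\chi(\dd u)\}=o(n)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $\kappa'\in(\limsup\kappa_n,\kappa)$. Apply Proposition~\ref{prop:split} to $B$ on $[\kappa't,\kappa t]$ with $\lambda_0=me^{-2\Lambda}$. Let $s_0$ be the resulting scale and $A'$ the coarse part. It suffices to show $|A'|=o(n)$. Indeed, then $\tr G'=o(n)$, and all of $B$ is $me^{-\Lambda}$-fine at $s_0$.

Suppose that $|A'|/n$ is bounded away from zero along a subsequence. At scale $s_0$, the largest $ne^{2\Lambda}/m$ eigenvalues of $G_{s_0}[A']$ carry all but $o(n)$ of the trace. Hence
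\[
H_{A'}(s_0)\le\{1-\theta+o(1)\}\log n .
\]
At scale $t$, fineness gives $\tr(G_t[A']-e^{2\Lambda}I)_+=o(n)$, so the eigenvalues above $2e^{2\Lambda}$ sum to $o(n)$. Hence
\[
H_{A'}(t)\ge\{1-o(1)\}\log n .
\]
The first inequality of Proposition~\ref{prop:entropy} now gives $s_0/t\le1-\theta+o(1)$. The second gives $s_0/t\le(m^{-2/d})^{1-o(1)}=m^{-2/d}+o(1)$. Thus $s_0/t\le\kappa_n+o(1)$, which contradicts $s_0/t\ge\kappa'$.

(ii) By the spectral representation of $G_{b-u}$, the matrix $G_b=G_u\circ G_{b-u}$ is an average of unitary conjugates of $G_u$. The sum of the $N_0=\lfloor ne^{-\Lambda}\rfloor$ largest eigenvalues is a convex function of the matrix. Therefore the remaining eigenvalues of $G_u[A]$ sum to $o(n)$, uniformly in $u\le b$.

Comparing spectral densities gives $G_u\preceq(u'/u)^{d/2}G_{u'}\preceq2G_{u'}$ for $u\le u'\le(1+1/d)u$. Round $u$ up to the grid $b(1+1/d)^{-k}$, which has $O(d)$ points in $[a,b]$. We obtain $\int G_u[A]\,\chi(\dd u)\preceq R+E$, where $R,E\succeq0$, $\rank R=O(dN_0)=o(n)$, $\tr R=O(n)$ and $\tr E=o(n)$. By concavity of the logarithm,
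\[
\log\det(I+R+E)\le\rank R\cdot\log(1+\tr R/\rank R)+\tr E=o(n).\qedhere
\]
\end{proof}

\section{The Upper Bound}\label{supp:upper}

\subsection{Ancillary results}

Rescaling the coordinates absorbs the ranges into the design, so $\Sigma=vI+\int G_u\pi_\nu(u)\,\dd u$. Let $\mathcal C_i$ be the set of vectors $c$ with $c_i=1$ and $c_j=0$ for $j>i$. Define
\[
V_i=\min_{c\in\mathcal C_i}\big\{c^\top\Sigma c+4(1+v)\|c\|_1^2/m\big\}.
\]
Then $v\le V_i\le5(1+v)$. The first proposition is the standard bound for greedy approximation \citep{Barron2008}, and we include its short proof.

\begin{prop}\label{prop:greedy}
The greedy sets satisfy $\var(y_i\mid y_{S_i})\le V_i$.
\end{prop}

\begin{proof}
The claim is clear if $i\le m+1$. Otherwise fix $c\in\mathcal C_i$. Let $\xi_k$ be the kriging residual after $k$ steps, and let $g_k=\var(\xi_k)-c^\top\Sigma c$. This sequence is nonincreasing, and we may assume $g_m>0$. We have
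\[
\var(\xi_k)+\sum_{j<i}c_j\cov(\xi_k,y_j)=\cov(\xi_k,c^\top y)\le\tfrac12\{\var(\xi_k)+c^\top\Sigma c\}.
\]
So some $j<i$ has $|\cov(\xi_k,y_j)|\ge g_k/(2\|c\|_1)$. Adding this index lowers the variance by at least $g_k^2/W$, where $W=4(1+v)\|c\|_1^2$. Thus $1/g_{k+1}\ge1/g_k+1/W$, and $g_m\le W/m$.
\end{proof}

By \eqref{eq:KL}, it remains to bound $\sum_i\log V_i-\log\det\Sigma$. This quantity is continuous in the design, so we may assume that the sites are distinct.

The next proposition tapers the kriging weights. It is related to covariance tapering \citep{Kaufman2008}, but here the taper is built from the spectrum and need not have small support.

\begin{prop}\label{prop:taper}
If $B$ is $\lambda$-fine at $s$ with $\lambda=o(m)$, then
\[
\sum_{i\in B}\log V_i\le\log\det\{(\Sigma\circ G_s)[B]\}+o(n).
\]
\end{prop}

\begin{proof}
Restrict all matrices to $B$, and write $G_s=R+E$ as in the definition of fineness. Let $c$ minimize $c^\top(\Sigma\circ G_s)c$ over the vectors in $\mathcal C_i$ supported on $B$, and call the minimum $\sigma_i^2$. Then $\prod_i\sigma_i^2=\det(\Sigma\circ G_s)$ and $v\le v\|c\|_2^2\le\sigma_i^2\le1+v$.

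If $R_{ii}\ge1/2$, put $h=Re_i/R_{ii}$. Then
\[
h_i=1,\qquad hh^\top\preceq R/R_{ii}\preceq G_s/R_{ii},\qquad\|h\|_2^2\le\lambda/R_{ii}.
\]
The vector $h\circ c$ lies in $\mathcal C_i$ and satisfies
\[
(h\circ c)^\top\Sigma(h\circ c)=c^\top(\Sigma\circ hh^\top)c\le\sigma_i^2/R_{ii},\qquad
\|h\circ c\|_1^2\le\|h\|_2^2\|c\|_2^2=o(m).
\]
Hence $\log V_i\le\log\sigma_i^2+2(1-R_{ii})+o(1)$, uniformly in these $i$. Since $\sum_i(1-R_{ii})=\tr E=o(n)$, only $o(n)$ indices have $R_{ii}<1/2$. Each of them contributes $O(1)$.
\end{proof}

The taper shifts the mixing density by $s$. The following inequality bounds the cost of that shift. Let $\chi_b$ be the measure on $(b,\infty]$ with density $\pi_\nu$ and an atom of mass $v$ at $\infty$. Let $\bar\chi_b$ be $\chi_b$ normalized to a probability measure.

\begin{prop}\label{prop:det}
For any $N$ distinct sites and any bounded nonincreasing $\psi:(b,\infty]\to[1,\infty)$,
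\[
\log\det\int\psi(u)G_u\,\chi_b(\dd u)-\log\det\int G_u\,\chi_b(\dd u)\le N\log\int\psi\,\dd\bar\chi_b .
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:trace}
\tr(G_u^{-1}G_t)\le N,\qquad 0<t<u\le\infty.
\end{equation}
This is clear for $u=\infty$. Otherwise put $W=G_{(u-t)/2}$ and $Z=G_t\circ W$, so that $G_u=Z\circ W$. The inequality of \citet{Choi1974} gives $(Z\circ W)^{-1}\preceq Z^{-1}\circ W$. To see it directly, take the Schur complement in
\[
\begin{pmatrix}Z&I\\I&Z^{-1}\end{pmatrix}\circ\begin{pmatrix}W&W\\W&W\end{pmatrix}\succeq0 .
\]
Therefore $\tr(G_u^{-1}G_t)\le\tr\{(Z^{-1}\circ W)G_t\}=\tr\{Z^{-1}(G_t\circ W)\}=N$.

Put $Q=\int G_u\,\chi_b(\dd u)$. For $b'>b$, write $Q=Q_-+Q_+$, where the two terms are the integrals over $(b,b']$ and $(b',\infty]$. Let $\alpha$ and $\beta$ be the $\chi_b$-masses of these sets. Matrix inversion is operator convex, so $Q_+^{-1}\preceq\beta^{-2}\int_{(b',\infty]}G_u^{-1}\chi_b(\dd u)$. By \eqref{eq:trace}, the eigenvalues $\gamma_j\ge0$ of $Q_+^{-1}Q_-$ have mean at most $\alpha/\beta$. Since $\gamma/(1+\gamma)$ is increasing and concave,
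\[
\frac1N\tr(Q^{-1}Q_-)=\frac1N\sum_j\frac{\gamma_j}{1+\gamma_j}\le\frac\alpha{\alpha+\beta}.
\]
This holds for every $b'$. Thus the probability measure $N^{-1}\tr(Q^{-1}G_u)\chi_b(\dd u)$ is stochastically larger than $\bar\chi_b$. As $\psi$ is nonincreasing,
\[
\frac1N\tr\Big\{Q^{-1}\int\psi(u)G_u\,\chi_b(\dd u)\Big\}\le\int\psi\,\dd\bar\chi_b .
\]
The inequality between the geometric and arithmetic means completes the proof.
\end{proof}

The last proposition treats the sites that are still coarse at a very large value of $t$.

\begin{prop}\label{prop:last}
For each $\varepsilon\in(0,1)$ there is $a_1=a_1(\varepsilon,\nu,\theta)$ with the following property. If $A$ is $ne^{-\Lambda}$-coarse at $b$, where $a_1\le b=O(1)$, then
\[
\sum_{i\in A}\log V_i\le|A|\log v+C\varepsilon n+o(n),
\]
where $C$ depends only on $v$.
\end{prop}

\begin{proof}
Let $K=\Sigma[A]-vI$ be the Gram matrix of unit vectors $\phi_i$. Fix an integer $k>1/\theta$, and put $W=n^{1/(2k)}$, so that $W^2=o(m)$. Let $\mathcal W_i$ be the set of vectors $w$ supported on $\{j\in A:j<i\}$ with $\|w\|_1\le W$ and $\|w\|_2\le\varepsilon$. Call $i$ good if $\|\phi_i-\sum_jw_j\phi_j\|\le\varepsilon$ for some $w\in\mathcal W_i$. A good index has $V_i\le v+(1+v)\varepsilon^2+o(1)$. It suffices to show that at most $\varepsilon n+o(n)$ indices are not good.

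Let $i$ be such an index. The set $\mathcal W_i$ is compact and convex. Hence there is a unit vector $\zeta$ such that $g_j=\langle\zeta,\phi_j\rangle$ satisfies $g_i-w^\top g\ge\varepsilon$ for all $w\in\mathcal W_i$. In particular $g_i\ge\varepsilon$, and $w^\top g\le1$ on $\mathcal W_i$. Also $|g_j|\le1$ and $gg^\top\preceq K$.

Let $g'$ keep the entries of $g$ with $j<i$ and $|g_j|>2/W$, and set the others to zero. If $g'\ne0$, then $w=2g'/\|g'\|_2^2$ has $\|w\|_1\le W$ and $w^\top g=2$. So $w\notin\mathcal W_i$, which forces $\|g'\|_2<2/\varepsilon$. It follows that
\[
\sum_{j<i}g_j^{2k}\le n(2/W)^{2k}+4/\varepsilon^2=4^k+4/\varepsilon^2=:C_0 .
\]
The entrywise power $h=g^{\circ k}$ satisfies $hh^\top\preceq K^{\circ k}$. Under the covariance $I+hh^\top$, the conditional variance of coordinate $i$ given its predecessors is $1+h_i^2/(1+\sum_{j<i}h_j^2)$. Under $I+K^{\circ k}$ it is therefore at least $e^\delta$, where $\delta=\log\{1+\varepsilon^{2k}/(1+C_0)\}$. All other conditional variances are at least one. Hence the number of indices that are not good is at most $\delta^{-1}\log\det(I+K^{\circ k})$.

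Now $K^{\circ k}$ is the mixture of the $G_u[A]$ under the $k$-fold convolution of $\pi_\nu$. Choose $0<a<a_1$ so that this convolution has mass at most $\varepsilon\delta$ outside $[a,a_1]$. Proposition~\ref{prop:transfer}(ii) gives $\log\det(I+K^{\circ k})\le\varepsilon\delta n+o(n)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For $\kappa\in(0,1)$, call $\Theta\ge1$ \emph{admissible for $\kappa$} if, for every $b>0$, there is a bounded nonincreasing $\psi$ on $(b,\infty]$ with
\[
\psi(\infty)=1,\qquad\psi(u)\ge\frac{\pi_\nu(u-\kappa b)}{\pi_\nu(u)}\quad(b<u<\infty),\qquad\int\psi\,\dd\bar\chi_b\le\Theta .
\]
We prove that, along any sequence of designs,
\begin{equation}\label{eq:master}
\limsup_n\err(\hat q_m)\le\tfrac12\log\Theta\quad\text{if $\kappa>\limsup\kappa_n$ and $\Theta$ is admissible for $\kappa$.}
\end{equation}

\paragraph{Step 1: sorting the sites by threshold.}
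Fix $\varepsilon\in(0,1)$, and take $a_1$ from Proposition~\ref{prop:last}. Choose $a_0>0$ so that $\int_s^\infty|\pi_\nu(u-s)-\pi_\nu(u)|\,\dd u\le\varepsilon$ for all $s\le2a_0$. Choose $\eta\in(0,\varepsilon)$ with $\kappa(1+\eta)^{-2}>\limsup\kappa_n$, and choose $J$ with $a_0(1+\eta)^{J-1}\ge a_1$. None of these depends on $n$.

Let $A_0$ be the whole design. For $j=1,\ldots,J$, apply Proposition~\ref{prop:split} to $A_{j-1}$ with $a=a_0(1+\eta)^{j-1}$ and $\lambda_0=e^\Lambda$. This gives scales $t_j$ and partitions $A_{j-1}=A_j\cup B_j$. At $t_j$, the set $A_j$ is $ne^{-\Lambda}$-coarse and $B_j$ is $e^{2\Lambda}$-fine. Also $t_{j-1}\le t_j\le(1+\eta)^2t_{j-1}$. Put
\[
Q_j=vI+\int_{t_j}^\infty G_u[B_j]\,\pi_\nu(u)\,\dd u .
\]

\paragraph{Step 2: the exact determinant.}
In $G_u$, replace the blocks $[A_j,B_j]$ and $[B_j,A_j]$ by zero for every $j$ with $t_j<u$. By Proposition~\ref{prop:split}, this changes $G_u$ by $o(n)$ in nuclear norm, uniformly in $u$. The resulting matrix is block diagonal and positive semidefinite. Its blocks include $G_u[B_j]$ for every $j$ with $t_j<u$. Integrating in $u$ gives
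\begin{equation}\label{eq:exact}
\log\det\Sigma\ge\sum_{j=1}^J\log\det Q_j+|A_J|\log v-o(n).
\end{equation}

\paragraph{Step 3: the classes $B_2,\ldots,B_J$.}
Fix $j\ge2$, put $b=t_{j-1}$ and $s=\kappa b$, and restrict all matrices to $B_j$. Since $s\ge\kappa(1+\eta)^{-2}t_j$, Proposition~\ref{prop:transfer}(i) shows that $B_j$ is $o(m)$-fine at $s$. So Proposition~\ref{prop:taper} applies. With $\psi$ as in the definition of admissibility,
\[
\Sigma\circ G_s=vI+\int_s^\infty G_u\pi_\nu(u-s)\,\dd u\preceq\int_s^bG_u\pi_\nu(u-s)\,\dd u+\int\psi(u)G_u\,\chi_b(\dd u).
\]
The set $B_j\subset A_{j-1}$ is $ne^{-\Lambda}$-coarse at $b$, and $s\ge\kappa a_0$. By Proposition~\ref{prop:transfer}(ii), the first term on the right adds only $o(n)$ to the log-determinant. Proposition~\ref{prop:det} compares the second term with $\int G_u\,\chi_b(\dd u)$. That matrix exceeds $Q_j$ by a positive semidefinite matrix of trace $|B_j|\{\Pi(b)-\Pi(t_j)\}$, which is at most $2\nu\eta|B_j|$ by \eqref{eq:tail}. Hence
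\[
\sum_{i\in B_j}\log V_i\le\log\det Q_j+|B_j|(\log\Theta+2\nu\varepsilon/v)+o(n).
\]

\paragraph{Step 4: the classes $B_1$ and $A_J$.}
The set $B_1$ is $o(m)$-fine at $s=t_1\le2a_0$. By the choice of $a_0$, $\|(\Sigma\circ G_s)[B_1]-Q_1\|_*\le\varepsilon n$. Proposition~\ref{prop:taper} gives
\[
\sum_{i\in B_1}\log V_i\le\log\det Q_1+\varepsilon n/v+o(n).
\]
Proposition~\ref{prop:last} applies to $A_J$. Add the bounds for all classes and subtract \eqref{eq:exact}. We obtain $2\err(\hat q_m)\le\log\Theta+C\varepsilon+o(1)$, where $C$ depends only on $\nu$ and $v$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:master}.

\paragraph{Step 5: the constant.}
By \eqref{eq:matern}, the function $\psi(u)=(1-\kappa b/u)^{-1-\nu}$ dominates $\pi_\nu(u-\kappa b)/\pi_\nu(u)$. Under $\bar\chi_b$, the ratio $z=u/b$ has an atom at $\infty$, and on $(1,\infty)$ it has density proportional to
\begin{equation}\label{eq:ratio}
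z^{-1-\nu}e^{-1/(4bz)} .
\end{equation}
The exponential factor increases in $z$. So $z$ is stochastically larger than a variable with density $\nu z^{-1-\nu}$, and
\[
\int\psi\,\dd\bar\chi_b\le\int_1^\infty\nu(z-\kappa)^{-1-\nu}\,\dd z=(1-\kappa)^{-\nu}.
\]
Thus $(1-\kappa)^{-\nu}$ is admissible for $\kappa$.

If the theorem failed, it would fail by a fixed margin along a sequence of designs for which $\kappa_n$ converges to some $\kappa_*\le1-\theta$. Letting $\kappa\downarrow\kappa_*$ in \eqref{eq:master} rules this out, because $1-\kappa_n=\max\{\theta,1-m^{-2/d}\}$.\qed

\section{Lower Bounds and Minimax Error}\label{supp:lower}

\subsection{Ancillary results}

We separate low and high polynomial degrees, as \citet{ElKaroui2010} and \citet{Ghorbani2021} do at fixed degree. Move the origin to the center of the cube. Put $\zeta_i=2|x_i|^2/\ell^2$, $\bar x_i=x_i/|x_i|$ and $p_k(z)=e^{-z}z^k/k!$. Expanding the exponential in \eqref{eq:matern} gives $\Sigma=vI+\sum_{k\ge0}K_k$, where
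\[
K_k(i,j)=\langle\bar x_i,\bar x_j\rangle^k\int\sqrt{p_k(\zeta_it)\,p_k(\zeta_jt)}\;\pi_\nu(t)\,\dd t .
\]
Each $K_k$ is positive semidefinite. Let $T_k=vI+\sum_{k'>k}K_{k'}$, so that $T_k\preceq\Sigma$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:offdiag}
|T_k(i,j)|\le|\langle\bar x_i,\bar x_j\rangle|^{k+1}\{T_k(i,i)T_k(j,j)\}^{1/2},\qquad i\ne j.
\end{equation}

Consider the setting of Theorem~\ref{thm:uniform}, and let $\rho=C(\log n/d)^{1/2}$ for a large constant $C$. By Hoeffding's inequality, with probability tending to one,
\begin{equation}\label{eq:event}
\max_i\big|12|x_i|^2/d-1\big|\le\rho,\qquad\max_{i\ne j}|\langle\bar x_i,\bar x_j\rangle|\le\rho .
\end{equation}
Put $\tau(\beta)=v+\Pi(\beta b_n)$. By \eqref{eq:tail} and $\ell\le n^{o(1)}$, we have $|\log\tau(\beta)|=o(\log n)$ for fixed $\beta>0$. Also $1\le\tau(\beta)/\tau(\beta')\le(\beta'/\beta)^\nu$ for $\beta\le\beta'$.

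\begin{prop}\label{prop:uniform}
Fix $\beta\in(0,1]$ and a sequence $L'=n^{o(1)}$. The following bounds hold uniformly on the event \eqref{eq:event}.
\begin{itemize}
\item[(i)] If $|A|=\lfloor n^\beta\rfloor$, then $\log\det\Sigma[A]\le|A|\{\log\tau(\beta)+o(1)\}$.
\item[(ii)] If $B$ and $S$ are disjoint, $|B|\le L'$ and $|S|\le n^\beta$, then $\cov(y_B\mid y_S)\succeq\{1-o(1)\}\tau(\beta)I$.
\end{itemize}
\end{prop}

\begin{proof}
If $k/k_n\to\beta'>0$, then uniformly in $i$,
\begin{equation}\label{eq:three}
\binom{d+k}k\le n^{\beta'+o(1)},\qquad\rho^{2k}=n^{-\beta'+o(1)},\qquad T_k(i,i)=\{1+o(1)\}\tau(\beta').
\end{equation}
The first two relations follow from the definition of $k_n$ and $\binom{d+k}k\le\{e(d+k)/k\}^k$. For the third, $T_k(i,i)=v+\mathbb E\,\Pi(\Gamma/\zeta_i)$, where $\Gamma$ is a gamma variable with shape $k+1$. The ratio $\Gamma/(\zeta_i\beta'b_n)$ tends to one in probability, and its negative moments of any fixed order stay bounded. So \eqref{eq:tail} gives the claim. It suffices to prove (i) with $\tau(\beta-\eta)$ and (ii) with $\tau(\beta+\eta)$, for every fixed $\eta\in(0,\beta)$.

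(i) Take $k=\lfloor(\beta-\eta)k_n\rfloor$. The matrix $\Sigma-T_k$ is the Gram matrix of the features
\[
(t,k')\mapsto\sqrt{p_{k'}(\zeta_it)}\;\bar x_i^{\otimes k'},\qquad k'\le k,
\]
with $t$ integrated against $\pi_\nu$. Round each $\zeta_i$ to a geometric grid of ratio $1+n^{-\eta/4}$. Only $O(n^{\eta/4})$ values occur, so the rounded features span a space of dimension $N_0\le n^{\beta-3\eta/4+o(1)}$. The derivative of $\sqrt{p_{k'}(z)}$ in $\log z$ has absolute value $\frac12|k'-z|\sqrt{p_{k'}(z)}\le k'+1$. Hence rounding moves each feature by a squared distance of at most $(k+1)^3n^{-\eta/2}=o(\tau(\beta))$.

It follows that $\Sigma[A]\preceq R+Z$, where $R,Z\succeq0$, $\rank R\le N_0$ and $\tr Z\le\{1+o(1)\}|A|\tau(\beta-\eta)$. The $N_0$ largest eigenvalues of $\Sigma[A]$ are at most $n(1+v)$, and the others sum to at most $\tr Z$. Since $N_0\log n=o(|A|)$, the inequality between the geometric and arithmetic means gives (i).

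(ii) Take $k=\lceil(\beta+\eta)k_n\rceil$ and $k'=\lceil3k_n\rceil$, and write $\tau=\tau(\beta+\eta)$. By \eqref{eq:offdiag} and \eqref{eq:three}, the off-diagonal entries of $T_{k'}$ are at most $n^{-3/2+o(1)}\tau(3)$ in absolute value. Hence $T_k\succeq T_{k'}\succeq c\tau I$ for a constant $c>0$. The off-diagonal entries of $T_k$ in the rows $B$ and the columns $B\cup S$ have sum of squares at most $n^{-\eta+o(1)}\tau^2$. Therefore
\[
\cov(y_B\mid y_S)\succeq T_k[B]-T_k[B,S]\,T_k[S]^{-1}T_k[S,B]\succeq\{1-o(1)\}\tau I.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Work on the event \eqref{eq:event}. The two parts of Proposition~\ref{prop:uniform} with $\beta=1$ give $\log\det\Sigma=n\log\tau(1)+o(n)$. Part (ii) with $\beta=\theta$ and \eqref{eq:KL} then give
\[
\err(q)\ge\tfrac12\log\{\tau(\theta)/\tau(1)\}-o(1)\quad\text{for all }q\in\mathcal V_m.
\]

For the converse, choose a set $A$ of $m$ knots one at a time, each with the largest conditional variance given the earlier ones. Any other site has conditional variance given $y_A$ no larger than each of these $m$ variances. So it is at most their geometric mean $(\det\Sigma[A])^{1/m}$. For the tree with these knots and no splits, part (i) gives
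\[
\sum_i\log\var(y_i\mid y_{S_i})\le\frac nm\log\det\Sigma[A]\le n\log\tau(\theta)+o(n).
\]
Finally, $\ell^2\ge d$ implies $b_n\to\infty$, and then $\Pi(\theta b_n)/\Pi(b_n)\to\theta^{-\nu}$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

For fixed $b>0$, apply Theorem~\ref{thm:uniform} with $\ell^2=bd/(6k_n)$. Taking the supremum over $b$ gives the lower bound. The general upper bound is Theorem~\ref{thm:upper}.

For the exact limit we improve the admissible constant in \eqref{eq:master}. Let $\kappa\in(1-\theta,1-\theta/2)$. The function $\log\pi_\nu$ is convex on $[1/2,\infty)$. If $b\ge1/\theta$, then $(1-\kappa)b\ge1/2$, so $\psi(u)=\pi_\nu(u-\kappa b)/\pi_\nu(u)$ itself decreases to one on $(b,\infty)$. For this choice,
\[
\int\psi\,\dd\bar\chi_b=\frac{v+\Pi((1-\kappa)b)}{v+\Pi(b)}\le e^{2\Psi_v(1-\kappa)} .
\]
If $b<1/\theta$, use $\psi(u)=(1-\kappa b/u)^{-1-\nu}$. Let $z_0$ have density proportional to \eqref{eq:ratio} with $b=1/\theta$. Comparing densities shows that $u/b$ under $\bar\chi_b$ is stochastically larger than $z_0$. Hence
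\[
\int\psi\,\dd\bar\chi_b\le\Theta_0(\kappa):=\mathbb E(1-\kappa/z_0)^{-1-\nu}.
\]
The function $\Theta_0$ is continuous on $(0,1)$ and does not depend on $v$. It is strictly less than $(1-\kappa)^{-\nu}$, because the exponential factor in \eqref{eq:ratio} is strictly increasing. Letting $\kappa\downarrow1-\theta$ in \eqref{eq:master} gives
\[
\limsup_n\hat{\mathcal R}_n\le\max\big\{\Psi_v(\theta),\;\tfrac12\log\Theta_0(1-\theta)\big\}.
\]
The second term is strictly less than $(\nu/2)\log(1/\theta)=\lim_{v\downarrow0}\Psi_v(\theta)$. So the maximum equals $\Psi_v(\theta)$ for all sufficiently small $v$.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}\label{supp:tree}

Only the lower bound needs proof. Fix an integer $g\ge2$. Choose sequences $k$ and $\delta$ with
\[
k/k_n\to\infty,\qquad\delta k\to0,\qquad\delta\log n\to\infty,
\]
which is possible because $k_n=o(\log n)$. Put $\ell^2=d/k$. Divide the indices into clusters of size $g$, apart from one smaller cluster. Give the clusters independent uniform centers in $\{0,1\}^d$. Obtain each site from its center by flipping each coordinate independently with probability $\delta$. Distinct members of a cluster are called siblings. The statements below hold with probability tending to one.

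\paragraph{The exact determinant.}
Siblings satisfy $\mathbb E|x_i-x_j|^2/\ell^2\le2\delta k\to0$. So all but $o(n)$ clusters have covariance matrix $vI+\mathbf 1\mathbf 1^\top+o(1)$. Fischer's inequality gives
\begin{equation}\label{eq:cluster}
\log\det\Sigma\le n\log v+(n/g)\log(1+g/v)+o(n).
\end{equation}

\paragraph{Only siblings are informative.}
After centering, $\zeta_i=k/2$ for all $i$. Since $k/k_n\to\infty$, the matrix $T=T_{\lceil3k_n\rceil}$ has diagonal entries $1+v-o(1)$. Sites in different clusters have $|\langle\bar x_i,\bar x_j\rangle|\le\rho$ by Hoeffding's inequality. By \eqref{eq:offdiag}, $T$ is within $o(1)$ in operator norm of its block diagonal part $T'$ over clusters. As $T'\succeq vI$, we have $\Sigma\succeq\{1-o(1)\}T'$. Consequently,
\begin{equation}\label{eq:sibling}
\cov(y_B\mid y_S)\succeq\{1+v-o(1)\}I
\end{equation}
whenever $B$ and $S$ are disjoint and no element of $B$ has a sibling in $B\cup S$.

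\paragraph{Splits separate siblings.}
Put $j=\lfloor\frac12(1-\theta)\log_2n\rfloor$. Two siblings both lie in a given subcube of codimension $j$ with probability at most $2^{-j}(1-\delta)^j=o(2^{-j})$. There are at most $(2d)^j=\exp\{O(\log^2n)\}$ such subcubes. The clusters are independent, and $n2^{-j}\ge\sqrt n$. By Chernoff's bound, simultaneously for all these subcubes, only $o(n2^{-j})$ clusters have two members in the subcube.

Now take any $\calT\in\mathbb T_m$, and ignore nodes that do not meet $\{0,1\}^d$. Each node meets $\{0,1\}^d$ in a subcube, and a split raises the codimension by at most one. Call a node shallow if its codimension is less than $j$. The shallow nodes form a subtree with at most $2^j$ leaves, so they carry at most $2^jm=o(n)$ knots. Every other node lies in one of at most $2^j$ disjoint subcubes of codimension $j$.

Assign each knot to its own node, and every other site to its leaf. Call a site linked if one of its siblings is a knot of that node or of an ancestor. Either this sibling is a knot of a shallow node, or both sites lie in one of the above subcubes. So only $o(n)$ sites are linked, uniformly in $\calT$. Linked sites have conditional variance at least $v$, and \eqref{eq:sibling} applies to all others. By \eqref{eq:KL} and \eqref{eq:cluster},
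\[
\err(q_\calT)\ge\frac12\log\Big(1+\frac1v\Big)-\frac1{2g}\log\Big(1+\frac gv\Big)-o(1).
\]
Letting $g\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:bayes}}

Fix a design in the high-probability event used for Theorem~\ref{thm:uniform} or for Theorem~\ref{thm:tree}. In the first case put $g=1$, so that no site is linked.

Consider any node that the prior allows, together with its status as a leaf or an internal node. Assign sites to it as in Section~\ref{supp:tree}. Sort its unlinked sites into $g$ groups by their position within their cluster. Cut each group into blocks of size $L'=\lceil L\log n\rceil$ and at most one smaller block. There are at most $(4dM)^{D+1}$ such nodes, hence at most $e^L$ blocks in all. A single tree has at most $2n/r+1$ nodes, so it uses at most $n/L'+g(2n/r+1)=o(n/L)$ blocks.

For a block $B$, put $q_B=\prod_{i\in B}p(y_i\mid y_{S_i})$ and $S=(\bigcup_{i\in B}S_i)\setminus B$. Then $|S|\le m$, and $q_B$ is a density in $y_B$ for each $y_S$. By Proposition~\ref{prop:uniform}(ii) or \eqref{eq:sibling}, $\cov(y_B\mid y_S)\succeq\tau I$ for all blocks. Here $\tau=\{1-o(1)\}\tau(\theta)$ in the first case and $\tau=1+v-o(1)$ in the second.

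Fix $\alpha\in(0,1)$. H\"older's inequality and a Gaussian integral give
\[
\mathbb E(q_B^\alpha\mid y_S)\le\|p(\,\cdot\mid y_S)\|_{L^{1/(1-\alpha)}}\le e^{-\alpha|B|h_\alpha},\qquad
h_\alpha=\frac12\log(2\pi\tau)+\frac{1-\alpha}{2\alpha}\log\frac1{1-\alpha}.
\]
Thus $\xi_B=\log q_B+|B|h_\alpha$ has $\mathbb Ee^{\alpha\xi_B}\le1$. Jensen's inequality gives $\mathbb E\max_B(\xi_B)_+\le(L+1)/\alpha$. In the second case, each of the $o(n)$ linked sites has log-density at most $-\frac12\log(2\pi v)$. Hence in both cases
\[
\mathbb E\log\bar q\le\mathbb E\max_\calT\log q_\calT\le-nh_\alpha+o(n/L)\,\frac{L+1}\alpha+o(n)=-nh_\alpha+o(n).
\]
We have $\mathbb E\log p=-\frac12\log\det(2\pi e\Sigma)$, and $h_\alpha-\frac12\log(2\pi e\tau)\to0$ as $\alpha\downarrow0$. Therefore
\[
2n\,\err(\bar q)\ge n\log\tau-\log\det\Sigma-o(n).
\]
This is the inequality from which both lower bounds were derived.\qed

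\subsection{Proof of the claims in Remark~\ref{rem:sharp}}\label{supp:sharp}

Both claims use uniform designs and the proof of Proposition~\ref{prop:uniform}. Since $v>0$, the bound $T_k\succeq vI$ is available in part (ii).

For the squared exponential covariance, replace $\pi_\nu$ by a unit mass at $t=1$. Choose $\ell$ so that $\zeta_i/k_n\to(1+\theta)/2$, and take $\eta<(1-\theta)/2$. By Poisson concentration, $T_k(i,i)\to1+v$ for $k=\lceil(\theta+\eta)k_n\rceil$, and $T_k(i,i)\to v$ for $k=\lfloor(1-\eta)k_n\rfloor$. The argument for (ii) gives $\var(y_i\mid y_S)\ge1+v-o(1)$ for $|S|\le m$. The argument for (i) gives $\log\det\Sigma\le n\log v+o(n)$. Hence $\mathcal R_n\to\frac12\log(1+1/v)$.

For the Mat\'ern covariance with $d=\lfloor n^\alpha\rfloor$, fix an integer $k>1/\alpha$. Use a uniform design in the first $d'=\lfloor n^{\alpha'}\rfloor$ coordinates, where $\theta<k\alpha'<1$, and put $\ell^2=d'$. Let $N$ be Poisson with random mean $t/6$, where $t\sim\pi_\nu$. With $\rho$ defined from $d'$, we have $m\rho^{2k}\to0$ and $\binom{d'+k}k=O(n^{k\alpha'})$. Apply the argument for (ii) to $T_{k-1}$, and the argument for (i) to $T_k$ with $\eta=1-k\alpha'$. This gives
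\[
\mathcal R_n\ge\frac12\log\frac{v+\Pr(N\ge k)}{v+\Pr(N>k)}-o(1).
\]
The constant on the right is positive and does not depend on $\theta$. It exceeds $(\nu/2)\log(1/\theta)$ when $\theta$ is close to one.\qed

\end{document}
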